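\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\proof{\noindent{\bf Proof: }}
\def\qed{\hskip 20pt{\vrule height7pt width6pt depth0pt}\vskip 10pt}
\def\ex{{\mathrm{ex}}}
\def\sx{{\mathrm{ex}_\Delta}}
\def\Bh{{\mathrm{Bh}}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Rational exponents for simplicial complexes\\ and Berge hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{simplicial complex} is a finite family of sets, its faces, that is closed under taking subsets. For a complex $F$, let $\sx(n,F)$ be the largest number of faces in a complex on $n$ vertices with no copy of $F$. Axenovich, Gerbner, Liu and Patk\'os asked which non-integer exponents other than $k-1/2$ this function can have when $F$ has dimension $k-1$, and Liu obtained $k-2/3$ and $k-4/5$. We show that every rational $\alpha\ge\max\{k-1,3\}$ with fractional part at most $1/2$ occurs. The main step turns any graph $H$ with Tur\'an number $\Theta(n^{1+\delta})$, $0<\delta\le 1/2$, into a complex with extremal function $\Theta(n^{j-1+\delta})$, for each $j\ge\max\{k,4\}$. We then quote the rational exponents theorem for graphs. For $k=2$, these are exponents of the total number of cliques in a graph with one forbidden subgraph.
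\end{abstract}

\section{Introduction}

This paper is about the growth rates that are possible for the extremal function of a single simplicial complex. Write \emph{complex} for a finite family of sets that is closed under taking subsets. Its members are \emph{faces}, an \emph{$r$-face} is a face with $r$ vertices, and the \emph{dimension} is one less than the size of a largest face. A \emph{copy} of $F$ in a complex $\cK$ is an injection of the vertices of $F$ into those of $\cK$ that sends faces to faces. Let $F^{(k)}$ consist of the faces of $F$ with at most $k$ vertices; we regard $F^{(2)}$ as a graph. The \emph{closure} of a family $\cR$ is the complex of all subsets of members of $\cR$. Let $[n]=\{1,2,\ldots,n\}$.

Our extremal function is
$$\sx(n,F)=\max\{|\cK|\,:\,\cK\subseteq 2^{[n]}\hbox{ is a complex with no copy of }F\}.$$
The notation $\ex(n,H)$ is kept for the usual Tur\'an number of a graph $H$. If $F$ is a graph, then $\sx(n,F)$ is the largest number of cliques, of all sizes together, in an $F$-free graph on $n$ vertices. Say that $F$ has \emph{exponent} $\alpha$ if $\sx(n,F)$ is $\Theta(n^\alpha)$.

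The systematic study of $\sx(n,F)$ began with Conlon, Piga and Sch\"ulke \cite{CPS}. Axenovich, Gerbner, Liu and Patk\'os \cite{AGLP} asked which non-integer exponents, other than $k-1/2$, occur for complexes of dimension $k-1$. Liu \cite{Liu} showed that $k-2/3$ and $k-4/5$ occur, using suspensions of $C_6$ and $C_{10}$. For graphs, half-integers can be read from the clique counts for $K_{s,t}$-free graphs in \cite{AlSh,MYZ}. English, Halfpap and Krueger \cite{EHK} obtained rational exponents for the related problem in which cliques of one size are counted and a finite family of graphs is forbidden.

Our main result is Theorem~\ref{exponents}: in dimension $k-1$, every rational $\alpha\ge\max\{k-1,3\}$ with fractional part at most $1/2$ is an exponent. In particular, for $k\ge4$ all rationals in $[k-1,k-1/2]$ occur. The theorem also gives the fractional part $2/3$, and infinitely many exponents in $(k-1,k)$ for $k=2,3$. Other fractional parts above $1/2$ are left open. The work is in Theorem~\ref{transfer}, which converts Tur\'an exponents of graphs into exponents of complexes. The exponents of graphs are quoted from the literature.

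Two simple facts locate the problem.

\begin{remark}\label{mono} If $F'$ contains a copy of $F$, then $\sx(n,F)\le\sx(n,F')$.\end{remark}

\begin{remark}\label{trivial} If $F$ has dimension $k-1$ and has $v$ vertices, then
$$\binom{n}{k-1}\le\sx(n,F)\le\sum_{i<v}\binom ni .$$
Thus the condition $\alpha\ge k-1$ is necessary.\end{remark}

The problem can also be stated for arbitrary set systems. A family of sets contains a \emph{Berge copy} of $F$ if the vertices of $F$ can be placed injectively so that the maximal faces of $F$ lie inside distinct members of the family. Let $\Bh(n,F)$ be the largest size of a family of subsets of $[n]$ with no Berge copy of $F$. The shifting lemma of Anstee and Salazar \cite{AS} replaces such a family by a complex of the same size, still with no Berge copy of $F$. A complex has a Berge copy of $F$ exactly when it has a copy of $F$. So all our results hold for $\Bh$ as well.

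\begin{remark} $\Bh(n,F)=\sx(n,F)$.\end{remark}

Our lower bound is a product. Take a complete $j$-partite graph and thin the edges between two of the parts to an $H$-free graph. This leaves about $n^{j-2}\ex(n,H)$ cliques. We choose $F$ so that each proper $j$-colouring puts a copy of $H$ on every pair of colours. The difficulty is the upper bound, since $\sx$ also counts faces with more than $j$ vertices, and these could outnumber the $j$-faces. Two features of $F$ deal with them. The copies of $H$ are attached through long paths of $j$-faces, which are rigid when there are $j$ colours but can permute the colours once a further colour is available. Also, two of the vertices that restrict the colours of a copy of $H$ are joined by a long path instead of an edge. This allows us to bound the large faces by counting pairs of ends of paths.

\section{General results}

We begin with the results on graphs that will be quoted. They are used only in Section~\ref{secexp}. The first was conjectured by Erd\H os and Simonovits, and was proved for finite families of graphs by Bukh and Conlon \cite{BC}. The statement for a single graph was settled in 2026; see \cite{E571}.

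\begin{thm}\cite{E571}\label{rational} For each rational $\delta$ with $0<\delta<1$ there is a bipartite graph $H$ for which $\ex(n,H)$ is $\Theta(n^{1+\delta})$.\end{thm}

Many cases were known earlier. For example Jiang and Qiu \cite{JQ} proved it for $\delta=p/q$ whenever $q>p^2$. Let $\theta_{\ell,t}$ be the graph formed by $t$ internally disjoint paths of length $\ell$ with the same two ends.

\begin{thm}\cite{FS,Con}\label{theta} For each $\ell\ge2$ there is a $t$ for which $\ex(n,\theta_{\ell,t})$ is $\Theta(n^{1+1/\ell})$.\end{thm}

\begin{thm}\cite{KST,Br}\label{K33} $\ex(n,K_{3,3})$ is $\Theta(n^{5/3})$.\end{thm}

A family of $r$-sets is \emph{$w$-rich} if each $(r-1)$-subset of a member lies in more than $w$ members. The next lemma is the usual deletion argument.

\begin{lemma}\label{clean} Let $\cR$ be a family of $r$-sets whose members have $s$ different $(r-1)$-subsets in all. Then $\cR$ has a $w$-rich subfamily with at least $|\cR|-ws$ members.\end{lemma}

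\proof While some $(r-1)$-set lies in at least one and at most $w$ members, delete those members. Each $(r-1)$-set is used at most once. \qed

\begin{lemma}\label{word} Let $j\ge2$ and $N=j(2j+1)$. For every ordering $\sigma$ of $[j]$ there is a word of length $N$ over $[j+1]$ that begins with $\sigma$, ends with $1,2,\ldots,j$, and has no repeated letter among any $j$ consecutive letters.\end{lemma}

\proof We write the word as $2j+1$ blocks of $j$ distinct letters. Each block omits one letter of $[j+1]$, its spare. A block may be followed by itself, or by the block obtained by exchanging the letter in one position with the spare. In both cases any $j$ consecutive letters of the two blocks are distinct.

Start with $\sigma$ and treat $p=1,2,\ldots,j$ in turn. If the letter $p$ is not in position $p$, use at most one exchange to make it the spare and one more to put it in position $p$. This does not disturb positions $1,\ldots,p-1$. After at most $2j$ exchanges we reach $1,2,\ldots,j$, and we repeat this block as needed. \qed

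A \emph{$j$-rooted complex} is a complex $\Gamma$ with a distinguished ordered $j$-face $(\rho_1,\ldots,\rho_j)$, its \emph{root}. A copy of $\Gamma$ is \emph{rooted at} the image of this ordered face.

\begin{defn}\label{F} Let $\Gamma$ be a $j$-rooted complex, $j\ge2$, and let $N=j(2j+1)$. The complex $F(\Gamma)$ is built from a $j$-face $\{q_1,\ldots,q_j\}$, the \emph{core}, by adding one \emph{arm} for each pair $a<b$ in $[j]$. The arm has vertices $u_1,\ldots,u_N$, where $u_1=q_a$, $u_2=q_b$, the vertices $u_3,\ldots,u_j$ are the rest of the core in some order, and $u_{j+1},\ldots,u_N$ are new. Any $j$ consecutive $u_i$ form a face. The arm ends with a copy of $\Gamma$ rooted at $(u_{N-j+1},\ldots,u_N)$, all of whose other vertices are new.\end{defn}

\begin{lemma}\label{lower} Let $H$ be a graph with $\ex(n,H)=\Omega(n^{1+\delta})$. Assume that $\Gamma^{(2)}$ contains a copy of $H$ which, in every proper $j$-colouring of $\Gamma^{(2)}$, receives only the colours of $\rho_1$ and $\rho_2$. Then $\sx(n,F(\Gamma)^{(2)})$ is $\Omega(n^{j-1+\delta})$.\end{lemma}

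\proof Take disjoint sets $V_1,\ldots,V_j$ of size $m=\lfloor n/j\rfloor$. Between $V_1$ and $V_2$ place an $H$-free bipartite graph with at least $\ex(2m,H)/2$ edges, and join all other pairs of parts completely. This graph has $\Omega(n^{j-1+\delta})$ cliques.

A copy of $F(\Gamma)^{(2)}$ in it would be properly $j$-coloured by the parts. The core receives all $j$ colours, so on some arm $u_1,u_2$ have the colours $1,2$ in some order. On this arm $u_{i+j}$ has the colour of $u_i$ for each $i$. As $j$ divides $N$, the first two vertices of the root of its $\Gamma$ have the colours $1,2$. This puts a copy of $H$ between $V_1$ and $V_2$, a contradiction. \qed

The upper bound for $F(\Gamma)$ reduces to two statements about $\Gamma$. Call a family of $j$-sets \emph{$j$-partite} if there are disjoint sets $V_1,\ldots,V_j$ such that each member has one vertex in each. Its members are then ordered by the parts. Note that (i) below prescribes the position of the root, while (ii) does not. The proof passes to partite subfamilies by the random partition of Erd\H os and Kleitman \cite{EK}.

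\begin{lemma}\label{gluing} (Gluing Lemma) Let $\Gamma$ be a $j$-rooted complex with $w$ vertices and let $\alpha\ge j-1$. Assume the following for families $\cR$ of subsets of $[n]$.
\begin{enumerate}
\item[(i)] If $\cR$ is $j$-partite and its closure has no copy of $\Gamma$ rooted at a member of $\cR$, ordered by the parts, then $|\cR|$ is $O(n^\alpha)$.
\item[(ii)] For each fixed $r>j$, if $\cR$ is a $w$-rich family of $r$-sets and its closure has no copy of $\Gamma$, then $|\cR|$ is $O(n^\alpha)$.
\end{enumerate}
Then $\sx(n,F(\Gamma))$ is $O(n^\alpha)$.\end{lemma}

\proof Let $F(\Gamma)$ have $v$ vertices and let $\cK\subseteq2^{[n]}$ be a complex with no copy of $F(\Gamma)$. Let $f_r$ be its number of $r$-faces. We have $f_r=0$ for $r\ge v$ and $f_r\le n^{j-1}$ for $r<j$. So it suffices to fix $r$ with $j\le r<v$, assume that $f_{r-1}$ is $O(n^\alpha)$, and prove the same for $f_r$.

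Call an ordered $j$-face $Q$ of $\cK$ \emph{good} if, for every set $B$ of at most $v$ vertices outside $Q$, there is a copy of $\Gamma$ in $\cK$ that is rooted at $Q$ and avoids $B$. Otherwise $Q$ is \emph{bad}, and we fix a set $B(Q)$ of at most $v$ vertices outside $Q$ that meets every copy rooted at $Q$. If $r=j$, call an $r$-face \emph{useful} when all its orderings are good. If $r>j$, call it \emph{useful} when it contains some good ordered $j$-face.

\medskip\noindent{\bf Useful faces.}
Order each useful $r$-face so that its first $j$ vertices form a good ordered face. Partition $[n]$ at random into $V_1,\ldots,V_r$ and keep the useful faces whose $i$th vertex lies in $V_i$ for all $i$. Some partition keeps a proportion at least $r^{-r}$. Suppose that more than $vf_{r-1}$ faces are kept. By Lemma~\ref{clean} they include a nonempty $v$-rich family $\cR$. We use it to embed $F(\Gamma)$.

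Fix $R_0\in\cR$ and map $q_i$ to its vertex in $V_i$ for $i\in[j]$. We embed the arms one at a time. For a given arm, let $\sigma$ list the indices of the parts containing $u_1,\ldots,u_j$. If $r=j$, let $c_1\cdots c_N$ be $\sigma$ repeated. If $r>j$, let it be the word of Lemma~\ref{word}. We shall place $u_i$ in $V_{c_i}$.

Assume that $u_{i-j+1},\ldots,u_i$ have been placed inside a member $R$ of $\cR$, where we start with $i=j$ and $R=R_0$. Remove from $R$ its vertex in $V_{c_{i+1}}$. The remaining set contains $u_{i-j+2},\ldots,u_i$, because $c_{i+1}$ differs from the previous $j-1$ letters. More than $v$ vertices of $V_{c_{i+1}}$ extend this set to a member of $\cR$. Take $u_{i+1}$ to be one that has not yet been used.

At the end $(u_{N-j+1},\ldots,u_N)$ is good. Indeed, for $r=j$ it is an ordering of a useful face, and for $r>j$ it consists of the first $j$ vertices of a member of $\cR$, in order. So we can attach a copy of $\Gamma$ that avoids all other vertices used so far. Doing this for every arm embeds $F(\Gamma)$, a contradiction. Hence there are at most $r^rvf_{r-1}=O(n^\alpha)$ useful faces.

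\medskip\noindent{\bf Other faces, $r=j$.}
For each $j$-face that is not useful, fix a bad ordering $Q$. Partition $[n]$ at random into $V_0,V_1,\ldots,V_j$. Keep $Q$ if its $i$th vertex lies in $V_i$ for all $i\in[j]$ and $B(Q)\subseteq V_0$. Some partition keeps a proportion at least $(j+1)^{-j-v}$. The closure of the kept family avoids $V_0$, so it has no copy of $\Gamma$ rooted at a kept $Q$. By (i) only $O(n^\alpha)$ faces are kept.

\medskip\noindent{\bf Other faces, $r>j$.}
Choose $U\subseteq[n]$ uniformly at random. Keep an $r$-face $R$ that is not useful if $R\subseteq U$ and
\begin{equation}\label{block} B(Q)\cap U\subseteq R\quad\hbox{ for every ordered $j$-face $Q$ contained in $R$.}\end{equation}
Some $U$ keeps a proportion at least $2^{-r-vr^j}$. By Lemma~\ref{clean}, deleting at most $wf_{r-1}=O(n^\alpha)$ kept faces leaves a $w$-rich family $\cR$.

Suppose that the closure of $\cR$ has a copy of $\Gamma$, rooted at $Q$ say. Then $Q$ lies in some $R\in\cR$ and so is bad. The copy lies in $U$ and contains a vertex $b\in B(Q)$. By (\ref{block}) we have $b\in R\setminus Q$. By richness, a second member $R'\in\cR$ contains $R\setminus\{b\}$. It contains $Q$ but not $b$, which contradicts (\ref{block}) for $R'$. Thus (ii) applies and $|\cR|$ is $O(n^\alpha)$.

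\medskip
In each case the faces that are not useful number $O(n^\alpha)$, and so $f_r$ is $O(n^\alpha)$. \qed

\section{Cliques and paths in $H$-free graphs}

For a graph $G$, let $p_L(G)$ be the number of unordered pairs of vertices that are the two ends of a path with exactly $L$ edges. This section compares $p_L(G)$ with the number of edges and with the number of cliques of $G$.

\begin{lemma}\label{edges} If $G$ has at most $n$ vertices and has $e(G)$ edges, then $p_L(G)\ge e(G)-Ln$.\end{lemma}

\proof Let $u$ be a vertex of minimum degree $d$. If $d>L$, we can greedily find a path of length $L-1$ from $u$. Its last vertex has at least $d-L+1$ neighbours off the path. So in all cases $u$ belongs to at least $d-L$ of the pairs counted by $p_L(G)$. Delete $u$ and repeat. No pair is counted twice, and the degrees at deletion sum to $e(G)$. \qed

\begin{defn} A graph $H$ is \emph{tame} if there are an odd integer $L\ge3$ and a constant $C$ such that every $H$-free graph $G$ on at most $n$ vertices has at most $C(p_L(G)+n)$ nonempty cliques.\end{defn}

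\begin{lemma}\label{criterion} Let $L\ge3$ be odd and let $\beta>0$. Assume that, for all sufficiently large $d$, each vertex $u$ of degree $d$ in an $H$-free graph of minimum degree $d$ lies in $O(d^\beta)$ cliques and is joined to $\Omega(d^\beta)$ vertices by paths of length $L$. Then $H$ is tame.\end{lemma}

\proof Delete vertices of minimum degree one at a time. When $u$ is deleted, either its degree is bounded and it lies in a bounded number of cliques, or the number of cliques containing $u$ is at most a constant times the number of pairs of ends containing $u$. Each nonempty clique is counted once and each pair at most once. \qed

\begin{lemma}\label{tame} If $\ex(n,H)$ is $O(n^{1+\delta})$ with $0<\delta\le1/2$, then $H$ is tame.\end{lemma}

\proof Let $H$ have $h$ vertices, and choose $c\ge1$ with $\ex(m,H)\le cm^{1+\delta}$ for all $m\ge1$. Put $\beta=1+\delta+\cdots+\delta^{h-1}$. Since $\delta\le1/2$,
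\begin{equation}\label{beta}\beta<\frac1{1-\delta}\le\frac1\delta .\end{equation}

First we count cliques. Let $\kappa_t(m)$ be the largest number of $t$-cliques in an $H$-free graph with at most $m$ vertices. Each nonempty subgraph of such a graph has a vertex of degree at most $2cm^\delta$, whose neighbourhood is $H$-free. Deleting such vertices in turn gives $\kappa_t(m)\le m\,\kappa_{t-1}(2cm^\delta)$. Hence $\kappa_t(m)$ is $O(m^{1+\delta+\cdots+\delta^{t-1}})$. There are no $h$-cliques, so an $H$-free graph on $d$ vertices has $O(d^\beta)$ cliques. Thus a vertex of degree $d$ lies in $O(d^\beta)$ cliques.

Next we count ends of paths. Put $e_0=0$ and $e_{i+1}=(e_i+1)/(1+\delta)$. This sequence increases strictly to $1/\delta$. By (\ref{beta}) there is an odd $L\ge3$ with $e_L\ge\beta$. Let $u$ be a vertex of an $H$-free graph of large minimum degree $d$, and let $N_i$ be the set of last vertices of paths of length $i$ from $u$. We claim that $|N_i|$ is $\Omega(d^{e_i})$ for $0\le i\le L$. This is clear for $i=0$.

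Assume it for some $i<L$ and choose $A\subseteq N_i$ with $|A|=\Theta(d^{e_i})$. For each $a\in A$ fix a path of length $i$ from $u$ to $a$. At least $d-i\ge d/2$ neighbours of $a$ are off this path, and they all lie in $N_{i+1}$. So $A\cup N_{i+1}$ spans at least $|A|d/4$ edges, and therefore
$$|A|+|N_{i+1}|\ge\left(\frac{|A|d}{4c}\right)^{1/(1+\delta)}=\Omega(d^{e_{i+1}}).$$
Since $e_{i+1}>e_i$, the claim follows for $i+1$. Now $|N_L|$ is $\Omega(d^\beta)$ and Lemma~\ref{criterion} applies. \qed

A tame graph can have a larger Tur\'an exponent.

\begin{lemma}\label{tameK33} $K_{3,3}$ is tame.\end{lemma}

\proof We use Lemma~\ref{criterion} with $L=3$ and $\beta=3/2$. Let $u$ have degree $d$ in a $K_{3,3}$-free graph of minimum degree $d$. Its neighbourhood is $K_{2,3}$-free. So the neighbourhood has $O(d^{3/2})$ edges \cite{KST}, each in at most four of its cliques. Hence $u$ lies in $O(d^{3/2})$ cliques.

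Fix a neighbour $u'$ of $u$ and a set $A$ of $d-1$ neighbours of $u'$ other than $u$. Let $W$ be the set of vertices outside $\{u,u'\}$ with a neighbour in $A$. Each vertex of $W$ ends a path of length 3 from $u$. Let $g(z)$ be the number of neighbours of $z$ in $A$. Then $\sum_{z\in W}g(z)\ge(d-1)(d-2)$. Three vertices have at most two common neighbours, so $\sum_{z\in W}\binom{g(z)}3\le2\binom d3$, and hence $\sum_{z\in W}\max\{g(z)-2,0\}^3\le2d^3$. H\"older's inequality gives
$$(d-1)(d-2)\le2|W|+2^{1/3}d\,|W|^{2/3},$$
so $|W|$ is $\Omega(d^{3/2})$. \qed

\section{Complexes from graphs}

\begin{thm}\label{transfer} Let $H$ be a tame graph with $\ex(n,H)=\Theta(n^{1+\delta})$, where $\delta>0$. Let $j\ge4$ and $2\le k\le j$. Then there is a complex $F$ of dimension $k-1$ for which $\sx(n,F)$ is $\Theta(n^{j-1+\delta})$. In particular this holds for every graph $H$ with $\ex(n,H)=\Theta(n^{1+\delta})$ and $0<\delta\le1/2$.\end{thm}

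We first describe the complex and prove a counting lemma. Isolated vertices of $H$ affect only host graphs of bounded order, so we may assume that $H$ has none. Let $L$ be the odd integer given by tameness.

\begin{defn}\label{Gamma} The $j$-rooted complex $\Gamma_H$ has as its vertices $x,y,z_0,z_1,\ldots,z_L$, a set $S=\{s_1,\ldots,s_{j-4}\}$, and the vertices of $H$. It is the closure of the following sets:
\begin{enumerate}
\item[(a)] $S\cup\{x,y,z_{i-1},z_i\}$ for $i=1,\ldots,L$;
\item[(b)] the edges of $H$;
\item[(c)] all pairs with one vertex in $H$ and the other in $S\cup\{z_0,z_L\}$.
\end{enumerate}
Its root is $(x,y,z_0,z_1,s_1,\ldots,s_{j-4})$.\end{defn}

For a $(j-2)$-face $T$ of a complex $\cL\subseteq2^{[n]}$, the \emph{link} $G_T$ is the graph on $[n]\setminus T$ whose edges are the pairs $e$ with $T\cup e\in\cL$. When $S$ appears inside a tuple it stands for $s_1,\ldots,s_{j-4}$.

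\begin{lemma}\label{count} Let $\cL\subseteq2^{[n]}$ be a complex, and let $\cQ$ be a set of ordered $j$-faces of $\cL$ at none of which a copy of $\Gamma_H$ in $\cL$ is rooted. Call a tuple $(x,y,z,z',S)$ \emph{reachable} if the link of $S\cup\{x,y\}$ has a path $z=z_0,z_1,\ldots,z_L=z'$ with $(x,y,z_0,z_1,S)\in\cQ$. Then the number of reachable tuples is $O(n^{j-1+\delta})$.\end{lemma}

\proof Fix $z,z'$ and $S$, which can be done in at most $n^{j-2}$ ways. Let $J$ be the graph formed by the pairs $\{x,y\}$ for which $(x,y,z,z',S)$ is reachable. For each such pair, both $S\cup\{x,y,z\}$ and $S\cup\{x,y,z'\}$ are faces. So each edge of $J$ is a face, and each end of it forms a face with each vertex of $S\cup\{z,z'\}$.

If $J$ has an edge, fix one reachable tuple $(x,y,z,z',S)$ and its path. Delete the $L+1$ vertices $x,y,z_1,\ldots,z_{L-1}$ from $J$. A copy of $H$ in what remains would complete a copy of $\Gamma_H$ rooted at $(x,y,z_0,z_1,S)\in\cQ$. Hence $J$ has at most $\ex(n,H)+(L+1)n$ edges. Each edge accounts for at most two tuples. \qed

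\noindent{\bf Proof of Theorem~\ref{transfer}: } Let $F=F(\Gamma_H)^{(k)}$, which has dimension $k-1$. By Remark~\ref{mono} it suffices to prove the lower bound for $F(\Gamma_H)^{(2)}$ and the upper bound for $F(\Gamma_H)$.

In a proper $j$-colouring of $\Gamma_H^{(2)}$, the set $S\cup\{x,y\}$ takes $j-2$ colours and $z_0,\ldots,z_L$ alternate between the other two. As $L$ is odd, $z_0$ and $z_L$ have different colours. By (c), only the colours of $x$ and $y$ are left for $H$. The lower bound now follows from Lemma~\ref{lower}.

For the upper bound we check the two hypotheses of Gluing Lemma~\ref{gluing} with $\alpha=j-1+\delta$. In each case $\cL$ denotes the closure of $\cR$ and links are taken in $\cL$.

\medskip\noindent{\bf Hypothesis (i).}
Let $\cR$ have parts $V_1,\ldots,V_j$, and let $\cQ$ be $\cR$ ordered by the parts. Let $T$ run over the $(j-2)$-faces that avoid $V_3\cup V_4$. The edges of $G_T$ join $V_3$ to $V_4$, and $|\cR|=\sum_Te(G_T)$. A path of odd length $L$ in $G_T$ has one end in $V_3$. Read from that end, it gives a reachable tuple with $x\in V_1$, $y\in V_2$ and $s_i\in V_{i+4}$. By Lemmas~\ref{edges} and \ref{count},
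$$|\cR|\le\sum_T\bigl(p_L(G_T)+Ln\bigr)=O(n^{j-1+\delta}).$$

\medskip\noindent{\bf Hypothesis (ii).}
Let $r>j$, let $w$ be the number of vertices of $\Gamma_H$, and let $\cR$ be a $w$-rich family of $r$-sets such that $\cL$ has no copy of $\Gamma_H$. Each $j$-face of $\cL$ lies in an $(r-1)$-subset of a member of $\cR$. Therefore
\begin{equation}\label{extend}\hbox{each $j$-face of $\cL$ lies in more than $w$ of the $(j+1)$-faces of $\cL$.}\end{equation}

We claim that every link $G_T$ is $H$-free. Suppose that $G_T$ contains a copy of $H$, and write $T=S\cup\{z_0,z_L\}$. Then the faces (b) and (c) are present. We choose the remaining vertices by (\ref{extend}), each one different from all vertices chosen before it. Take an edge $\{a,b\}$ of the copy of $H$. Extend $T\cup\{a,b\}$ by a vertex $x$, and then extend $T\cup\{a,x\}$ by a vertex $y$. Now $S\cup\{x,y,z_0,z_L\}$ is a face. For $i=1,\ldots,L-1$ in turn, extend the $j$-face $S\cup\{x,y,z_{i-1},z_L\}$ by a vertex $z_i$. Step $i$ supplies the $i$th face of (a), and the last step also supplies the $L$th. We have found $\Gamma_H$, a contradiction.

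Each member of $\cR$ is the union of a $(j-2)$-face $T$ and a clique of $G_T$. We use tameness, and then Lemma~\ref{count} with $\cQ$ the set of all ordered $j$-faces of $\cL$, to obtain
$$|\cR|\le C\sum_T\bigl(p_L(G_T)+n\bigr)=O(n^{j-1+\delta}).$$

This proves the upper bound. The last sentence of the theorem follows from Lemma~\ref{tame}. \qed

For theta graphs a simpler rooted complex suffices, and it also covers $j=2$ and $j=3$.

\begin{thm}\label{small} Let $\ell\ge2$ and $2\le k\le j$. Then there is a complex $F$ of dimension $k-1$ for which $\sx(n,F)$ is $\Theta(n^{j-1+1/\ell})$.\end{thm}

\proof Let $H=\theta_{\ell,t}$ be as in Theorem~\ref{theta}. Let $\Gamma$ be the closure of a root $(x,y,s_1,\ldots,s_{j-2})$, the edges of a disjoint copy of $H$, and all pairs joining $H$ to $T=\{s_1,\ldots,s_{j-2}\}$. Take $F=F(\Gamma)^{(k)}$. Lemma~\ref{lower} gives the lower bound, and we use Gluing Lemma~\ref{gluing} for the upper bound.

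For (i), fix a $(j-2)$-face $T$ avoiding $V_1\cup V_2$ and an edge $\{x,y\}$ of $G_T$. Deleting $x$ and $y$ from $G_T$ leaves an $H$-free graph. Summing over $T$ gives $|\cR|\le n^{j-2}(\ex(n,H)+2n)$.

For (ii), suppose that $\cR$ is nonempty and let $T$ be a $(j-2)$-face of its closure. As in (\ref{extend}), each edge of $G_T$ lies in more than $w$ triangles, where $w$ is the number of vertices of $\Gamma$. Fix an edge $\{a,b\}$. Put $a_0=a$, and for $i=1,\ldots,\ell-1$ let $a_i$ be an unused common neighbour of $a_{i-1}$ and $b$. This gives a path of length $\ell$ from $a$ to $b$, and doing it $t$ times gives $H$. Finally take an unused common neighbour $x$ of $a,b$ and an unused common neighbour $y$ of $a,x$. We obtain a copy of $\Gamma$. So $\cR$ must be empty. \qed

\section{Exponents in dimension $k-1$}\label{secexp}

\begin{thm}\label{exponents} Let $k\ge2$ and let $\alpha\ge k-1$ be rational, with fractional part $\delta$. In each of the following cases there is a complex $F$ of dimension $k-1$ for which $\sx(n,F)=\Bh(n,F)$ is $\Theta(n^\alpha)$.\\
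(Integers) $\delta=0$.\\
(Lower halves) $\alpha\ge3$ and $0<\delta\le1/2$.\\
(Two thirds) $\alpha\ge3$ and $\delta=2/3$.\\
(Unit fractions) $\delta=1/\ell$ for an integer $\ell\ge2$.\end{thm}

\proof Put $j=\lfloor\alpha\rfloor+1$, so that $j\ge k$ and $\alpha=j-1+\delta$.

For $\delta=0$, let $F$ consist of all subsets of $[j]$ of size at most $k$. The cliques of a balanced complete $(j-1)$-partite graph give the lower bound, and Remark~\ref{trivial} gives the upper bound.

In the next two cases $j\ge4$. For $0<\delta\le1/2$ apply Theorem~\ref{transfer} to the graph of Theorem~\ref{rational}. For $\delta=2/3$ apply it to $K_{3,3}$, using Theorem~\ref{K33} and Lemma~\ref{tameK33}. The last case is Theorem~\ref{small}. \qed

Theorem~\ref{rational} enters only in the second case. There the earlier theorem of Jiang and Qiu \cite{JQ} is enough whenever $\delta=p/q$ with $q>p^2$.

\section{Conjecture and Problems}

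For $k\ge4$, Theorem~\ref{exponents} and Remark~\ref{trivial} determine exactly which rationals with fractional part at most $1/2$ are exponents in dimension $k-1$. We expect that the restrictions can be removed.

\begin{conj} For every $k\ge2$, each rational $\alpha\ge k-1$ is the exponent of some complex of dimension $k-1$.\end{conj}

Theorem~\ref{transfer} would give further cases if there were tame graphs with other Tur\'an exponents above $3/2$. Is there a tame graph for every rational exponent between $3/2$ and $5/3$? Not all bipartite graphs are tame. For $t\ge7$ there are $K_{4,t}$-free graphs with $\Omega(n^{9/4})$ triangles \cite{AlSh}, whereas $p_L(G)\le n^2$ always. So exponents just below an integer are likely to need a different construction. Our complex $\Gamma_H$ also needs $j\ge4$, and we do not know whether every rational in $[1,3/2]$ or in $[2,5/2]$ is an exponent.

\end{document}
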